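\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\Pt}{\mathsf P}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\meff}{m_{\mathrm{eff}}}
\newcommand{\curl}{\operatorname{curl}}
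\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Mass renormalization forces $g=2$]{The effective mass of the Pauli--Fierz electron with spin:\\ mass renormalization forces $g=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a non-relativistic particle of spin $s$, bare mass $m$ and bare gyromagnetic ratio $g\ge0$, coupled to the quantized radiation field with ultraviolet cutoff $\Lambda$, at any fixed fine structure constant $\alpha>0$. Put $\lambda=\Lambda/m$ and $h=\meff/m$. For large $\lambda$ we prove $h\ge c\lambda^{8/7}(\log\lambda)^{-2}$ if $gs<1$, and $h\ge c\lambda^3$ if $gs>1$. In the second case we also compute the limit of the whole mass shell; for spin $\frac12$ and a sharp cutoff its mass is $\alpha(g-2)^2\Lambda^3/(90\pi m^2)$. The obstruction to mass renormalization predicted by Lieb and Loss, which Futakuchi recently established without spin, therefore holds for the electron with spin whenever $g\ne2$. It also holds for $g=2$ unless the electric and magnetic form factors are proportional. If the cutoff can be removed at finite physical mass, the bare $g$-factor of the electron must tend to $2$ at a polynomial rate. The exact Pauli Hamiltonian is not covered. The proofs need neither a ground state, nor the inequality $E(P)\ge E(0)$, nor the sharp asymptotics of the spinless self-energy.
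\end{abstract}

\maketitle

\section{Introduction}

\subsection{The question}
A charged particle of spin $s$ in the quantized radiation field is described by
\begin{equation}\label{eq:phys}
H_{m,\Lambda}=\frac1{2m}\bigl(p-eA_\Lambda(x)\bigr)^2-\frac{ge}{2m}\,S\cdot B_\Lambda(x)+\Hf,\qquad \alpha=\frac{e^2}{4\pi},
\end{equation}
where $S$ is the vector of spin matrices; see \cite{GLL01} for the model with general $g$. The measured mass is the effective mass $\meff$, the inverse curvature at $P=0$ of the lowest energy $E(P)$ at total momentum $P$. To renormalize the mass is to choose $m=m(\Lambda)>0$ so that $\meff$ keeps a prescribed value $m_{\rm phys}$ as $\Lambda\to\infty$. By scaling, $\meff=\Lambda\,h(\lambda)/\lambda$ with $\lambda=\Lambda/m$, so $h(\lambda)/\lambda$ has to take arbitrarily small values. Hiroshima and Spohn \cite{HSp05} asked whether it does, and Lieb and Loss \cite{LL02} predicted that it does not. Futakuchi \cite{Fu26b} has confirmed the prediction for $s=0$ and a sharp cutoff, by proving $h\ge\lambda^{8/7-\epsilon}$.

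The electron has spin, and spin could change the answer. The Zeeman term lowers the energy and can cancel the diamagnetic effect that drives the spinless result. Hiroshima and Ito \cite{HI07} record the belief that the model with spin is renormalizable, and question it on the basis of perturbation theory. Spin is listed as an open problem in \cite{Fu26b}. We ask for which spins and magnetic moments the mass can be renormalized, and we rule out all values $g\ge0$ except $g=1/s$.

\subsection{Results}
Fix $\alpha>0$, $s\in\{0,\frac12,1,\dots\}$ and $g\ge0$. The cutoff may be sharp or smooth (Section~\ref{sec:model}).

\begin{theoremA}[Theorem~\ref{thm:stable}]
If $gs<1$, then for large $\lambda$
\[
h\ \ge\ c\,(1-gs)^{3/2}\,\frac{\lambda^{8/7}}{(\log\lambda)^2}.
\]
\end{theoremA}

Theorem~\ref{thm:stable} also allows further gauge invariant counterterms, such as a magnetic polarizability, provided the kinetic operator still dominates a multiple of $(p-eA)^2$.

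\begin{theoremB}[Theorems~\ref{thm:unstable} and~\ref{thm:shell}]
If $gs>1$, then $h\ge c\,(gs-1)^2\lambda^3$ for large $\lambda$. When energy and momentum are measured in units of $\Lambda^3/m^2$, the function $E(P)$ converges to an explicit limit. For $s=\frac12$ and the sharp cutoff, the mass of the limit is
\[
\frac{\alpha\,(g-2)^2}{90\pi}\,\frac{\Lambda^3}{m^2}.
\]
\end{theoremB}

\begin{corollaryC}[Corollary~\ref{cor:main}]
If $gs\neq1$, a bare mass with $\meff=m_{\rm phys}$ can exist only for $\Lambda\le Cm_{\rm phys}$. The same holds for $gs=1$ if the form factor in the Zeeman term is not a multiple of the one in $A_\Lambda$. If $m$ and $g$ both depend on $\Lambda$, with $g$ bounded, and if $\meff$ stays bounded as $\Lambda\to\infty$, then $s>0$ and
\[
|g-1/s|\le C\lambda^{-1/11}\longrightarrow0 .
\]
\end{corollaryC}

For the electron, the only remaining candidate for a continuum limit is thus the Pauli operator $(\boldsymbol\sigma\cdot(p-eA))^2$. Even a bare $g$-factor equal to the measured value $2.0023$ is excluded.

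\subsection{Methods}
As in \cite{Fu26b}, we give the system momentum by multiplying a state by $\ee^{i|P|X}$. Here $X$ is an \emph{estimator}: it reads one coordinate of the particle off the field configuration. The cost is the squared field gradient of $X$, plus $\lambda$ times its squared gradient in the particle position. The rest of the argument differs from \cite{Fu26b} in two ways.

\emph{The estimator.} A \emph{detector} is a local function of the field that responds near the particle and not in the vacuum. We take for $X$ the extreme point, in a given direction, of the set where the detector responds. No information on the shape or the volume of this set is needed. It is enough that every weak response lies near a strong one, and this follows from two operator inequalities (Proposition~\ref{prop:criterion}). For $gs<1$ the particle suppresses the field around it, and the detector responds to a quiet region of radius about $\lambda^{1/7}$. For $gs>1$ the particle binds a magnetic field of strength about $\lambda$, and the detector responds to that.

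\emph{The cost of a false response.} A quiet spot far from the particle can be partly undone by an explicit local Bogoliubov transformation, and the uncertainty principle shows that this lowers the energy (Lemma~\ref{lem:local}). The transformation changes the total momentum only slightly. This lets us replace the diamagnetic inequality $E(P)\ge E(0)$, which is unavailable with spin, by the elementary bound $E(P)\ge E(0)-|P|$.

\subsection{Relation to previous work}
The closest work is \cite{Fu26b}. From it we take the boost by a field-dependent estimator, the use of saturated local field levels, and the idea of excluding distant quiet regions by Agmon estimates \cite{Ag82} in field space. Trial state bounds of this kind on the curvature go back to Lieb and Seiringer \cite{LS20} for the polaron. The proof in \cite{Fu26b} uses a ground state at $P=0$, the diamagnetic inequality, Gaussian domination and the self-energy asymptotics of \cite{Fu26a}, all in the spinless setting. We use none of them. For $s=0$, Theorem~A gives an independent proof of the growth theorem of \cite{Fu26b}.

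Lemma~\ref{lem:self} is the self-energy bound of Lieb and Loss \cite{LL99}, which we reprove in the generality needed. Lemma~\ref{lem:barrier} is an estimate of the type used for Lifshitz tails in random magnetic fields \cite{Na00}; a finer Neumann bound for band-limited fields is in \cite{Fu26a}. That $g>2$ destabilizes a particle in a classical self-generated field is well known, cf.\ \cite{FLL86}. The effective mass with spin was studied perturbatively in \cite{HS02,HI07}. We know of no earlier published non-perturbative bound on its growth with the cutoff.

The value $g=1/s$ is the one produced by minimal Galilean wave equations \cite{HH70}. In relativistic theories, high energy behaviour at tree level is known to select a gyromagnetic ratio \cite{FPT92}. Corollary~C is a non-perturbative statement of a similar kind.

\subsection{Caveats}
First, we do not settle the case $gs=1$ with equal form factors. For $s=\frac12$ this is the Pauli Hamiltonian considered in \cite{LL02}, so the prediction of Lieb and Loss is not proved for that operator. Second, our bounds on the curvature mass are lower bounds. The exact constant in Theorem~B refers to the opposite order of limits, $\lambda\to\infty$ before $P\to0$; the same distinction arises for the polaron \cite{BS24}. Third, we do not track the dependence of the constants on $\alpha$.

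\subsection{Organization}
Section~\ref{sec:model} defines the model and states the theorems. Section~\ref{sec:estimator} proves a general criterion for a large mass. Part~I verifies it for $gs<1$, and Part~II for $gs>1$. Section~\ref{sec:discussion} discusses sharpness and open problems.

\section{Model and main results}\label{sec:model}

\subsection{The Hamiltonian and its fibers}
Let $\cV$ be the real Hilbert space of square integrable divergence-free vector fields on $\R^3$, and let $\omega=(-\Delta)^{1/2}$. We realize the photon Fock space as $L^2(\mu_0)$, where under $\mu_0$ the vector potential $\bA$ is the centred Gaussian field with covariance $(2\omega)^{-1}$. Let $\bB=\curl\bA$, and let $\Pi$ be the momentum conjugate to $\bA$. Then
\[
\Hf=\dG(\omega)=\tfrac12:\!\|\Pi\|^2+\|\bB\|^2\!:\,,\qquad P_{\mathrm f,j}=-:\!\ip{\Pi}{\partial_j\bA}\!:\,,\qquad
\ip{\Phi}{\Hf\Phi}=\tfrac12\int\|\nabla_{\bA}\Phi\|^2\,d\mu_0 ,
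\]
with the gradient taken in $\cV$.

A \emph{form factor} is a bounded real function on $[0,\infty)$ that is smooth on $(0,1)$ and vanishes on $(1,\infty)$. Fix $e>0$ and a form factor $\chi$ that is positive on $(0,1)$. The sharp cutoff is $\chi=\one_{[0,1]}$. In \eqref{eq:phys}, $A_\Lambda=\chi(\omega/\Lambda)\bA$ and $B_\Lambda=\curl A_\Lambda$. For $\Lambda=1$ we drop the index, and we put $D=p-eA(x)$.

To include counterterms, fix $\varphi_1,\dots,\varphi_J\in\cV$ whose Fourier transforms are bounded, vanish for $|k|>1$ and are smooth for $0<|k|<1$. Put $\Xi_j(y)=\ip{\varphi_j(\cdot-y)}{\bB}$. We require that the components of $B(y)$ are among the $\Xi_j(y)$. Let $W$ be a $C^2$ function from $\R^J$ to the Hermitian matrices on $\C^{2s+1}$, with
\[
W(0)=0,\qquad \|W'(0)\|+\sup\|W''\|\le C_W .
\]
On $L^2(\R^3;\C^{2s+1})\otimes L^2(\mu_0)$ we consider
\begin{equation}\label{eq:H}
H=\lambda K+\Hf,\qquad K=\tfrac12D^2+W(\Xi(x)).
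\end{equation}
We treat two cases:
\begin{itemize}
\item[(S)] $K\ge\frac\theta2D^2$ for some $0<\theta\le1$;
\item[(L)] $W$ is linear.
\end{itemize}
Inequalities between operators are meant as forms. Constants $c,C,\lambda_0$ may depend on $e$, $s$, $\chi$, the $\varphi_j$ and $C_W$. They do not depend on $\lambda$, $\theta$ or the particular $W$.

The fields $A$ and $\Xi$ are almost surely smooth and grow at most logarithmically. The usual bounds on creation and annihilation operators and Sobolev's inequality give
\begin{equation}\label{eq:rel}
|A(x)|^2+|\Xi(x)|^2+\sup_y\,(1+|y-x|)^{-4}\bigl(|B(y)|^2+|\nabla B(y)|^2\bigr)\le C(\Hf+1).
\end{equation}
Hence in both cases \eqref{eq:H} is a closed semibounded form on the form domain of $p^2+\Hf$. The operator $H$ commutes with the total momentum $\Pt=p+\Pf$. Its fibers $H(P)$ are obtained by replacing $p$ by $P-\Pf$ and $x$ by $0$. We write $E(P)=\inf\spec H(P)$ and $E=E(0)$.

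\begin{lemma}\label{lem:lip}
$|E(P)-E(P')|\le|P-P'|$. Consequently, for every $P\in\R^3$,
\begin{equation}\label{eq:lip}
H+|\Pt-P|\ge E(P).
\end{equation}
\end{lemma}

\begin{proof}
This is the standard addition of a free photon. Let $\Phi$ be a unit vector with finitely many photons in the form domain of $H(P)$. Let $f_j$ be normalized one-photon states supported within distance $1/j$ of $k$, and orthogonal to the finitely many coupling functions of $A(0)$ and $\Xi(0)$. Then $a^*(f_j)$ commutes with these fields, and $f_j\to0$ weakly. It follows that $\|a^*(f_j)\Phi\|\to1$, and that the expectation of $H(P+k)$ in $a^*(f_j)\Phi$ tends to $\ip\Phi{H(P)\Phi}+|k|$. Thus $E(P+k)\le E(P)+|k|$. Inequality \eqref{eq:lip} follows fiber by fiber.
\end{proof}

\subsection{Effective mass and scaling}
A dilation maps \eqref{eq:phys} to $\Lambda H$, with $\lambda=\Lambda/m$ and $W=-\frac{ge}2S\cdot B$. It maps the total momentum to $\Lambda\Pt$.

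\begin{definition}
Let $\Delta E(P)=E(P)+E(-P)-2E(0)$. We define $h=\meff/m$ by
\[
\frac\lambda h=\frac\Lambda\meff=\limsup_{P\to0}\frac{\Delta E(P)}{|P|^2},
\]
and set $h=\infty$ if the right-hand side is not positive.
\end{definition}

In the model \eqref{eq:phys}, $E$ is radial, and this is the definition used in \cite{Fu26b}. If the right-hand side is not positive, no finite positive physical mass is reproduced.

\subsection{Main results}

\begin{theorem}\label{thm:stable}
Assume {\rm(S)} with $\theta\ge\lambda^{-1/7}$. For $\lambda\ge\lambda_0$ and all $P\in\R^3$,
\[
\Delta E(P)\le C\,\theta^{-3/2}\lambda^{-1/7}(\log\lambda)^2\,|P|^2 .
\]
\end{theorem}

In case (L), and for a classical magnetic field $q\in\cV$, we compare the gain from $W$ with the energy of the lowest Landau level:
\begin{equation}\label{eq:beta}
\beta(q)=-\min\spec W\bigl((\ip{\varphi_j}q)_j\bigr)-\frac e2\,|(\chi(\omega)q)(0)|,\qquad \kappa=\max_{\|q\|\le1}\beta(q).
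\end{equation}
The maximum exists because $\beta(q)$ depends only on the projection of $q$ onto the span of the $\varphi_j$. Also $\kappa\le C$.

\begin{theorem}\label{thm:unstable}
There is $C_1$ such that, if {\rm(L)} holds with $\kappa\ge C_1\lambda^{-1/5}$, then for $\lambda\ge\lambda_0$ and all $P\in\R^3$,
\[
\Delta E(P)\le C\,(\kappa\lambda)^{-2}|P|^2 .
\]
\end{theorem}

\begin{theorem}\label{thm:shell}
Let $W=-\frac{ge}2S\cdot B$ with $gs>1$. Put $\beta_0=\frac e2(gs-1)$, $\nu=(2\pi)^{-3}\int\chi(|k|)^2\,dk$ and
\[
I(v)=\frac{\beta_0^2\nu}8\int_{-1}^1\frac{1+u^2}{1-v^2u^2}\,du\qquad(0\le v<1).
\]
Then for every $P\in\R^3$
\[
\lim_{\lambda\to\infty}\lambda^{-2}E(\lambda^2P)=\sup_{0\le v<1}\bigl(v|P|-I(v)\bigr).
\]
For small $P$ the limit is $-\frac13\beta_0^2\nu+|P|^2/(2I''(0))+O(|P|^4)$, and $I''(0)=\frac4{15}\beta_0^2\nu$.
\end{theorem}

\begin{proof}[Deduction of Theorems A and B]
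Let $(\mathsf L_k)_{ij}=-i\epsilon_{kij}$ be the spin-one matrices acting on the vector index. Since $[D_i,D_j]=ie\epsilon_{ijk}B_k$,
\[
D^2-ge\,S\cdot B=\sum_{i,j}D_i\,(1-g\,\mathsf L\cdot S)_{ij}\,D_j .
\]
Addition of angular momenta gives $\mathsf L\cdot S\le s$. So (S) holds with $\theta=1-gs$ if $gs<1$. If $gs>1$, then $\beta(q)=\beta_0|(\chi(\omega)q)(0)|$ and $\kappa=\beta_0(2\nu/3)^{1/2}$. For $s=\frac12$ and the sharp cutoff, $\nu=1/(6\pi^2)$ and $I''(0)=\alpha(g-2)^2/(90\pi)$.
\end{proof}

\begin{corollary}\label{cor:main}
Consider \eqref{eq:phys} with $0\le g\le g_0$.
\begin{enumerate}
\item[(i)] If $gs\ne1$, then $\inf_{m,\Lambda>0}\meff/\Lambda>0$.
\item[(ii)] The same holds whenever $gs>0$, if $B_\Lambda$ is replaced by $\chi_{\rm M}(\omega/\Lambda)\bB$ with a form factor $\chi_{\rm M}$ that is not a constant multiple of $\chi$ on $(0,1)$.
\item[(iii)] If $\meff\le\Lambda$ and $\lambda\ge\lambda_0$, then
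\[
-C\lambda^{-1/5}\le1-gs\le C\lambda^{-2/21}(\log\lambda)^{4/3}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
We always have $h\ge1$ (Lemma~\ref{lem:boost}), so $h/\lambda\ge1/\lambda$. Together with Theorems A and B this gives (i).

For (ii), choose a bounded radial function $\varrho$ on the unit ball that is orthogonal to $\chi(|k|)$ but not to $\chi_{\rm M}(|k|)$. Let $\hat q(k)=\varrho(k)(e_3-kk_3/|k|^2)$. Then $(\chi(\omega)q)(0)=0\ne(\chi_{\rm M}(\omega)q)(0)$, so $\kappa>0$ and Theorem~\ref{thm:unstable} applies.

If one of the inequalities in (iii) fails, with $C$ large, then Theorem~\ref{thm:stable} or Theorem~\ref{thm:unstable} gives $\Lambda/\meff<1$.
\end{proof}

If $\meff$ stays bounded as $\Lambda\to\infty$, then $\lambda\to\infty$, because $m\le\meff$. So (iii) gives the last statement of Corollary~C.

\section{Detectors and the extreme point estimator}\label{sec:estimator}

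\subsection{Multipliers and the boost bound}
For a shift $f$ of the vector potential put $|f|_*=\|\one_{\{\omega\le1\}}\curl f\|$. A \emph{multiplier} is a real measurable function $F(x,\bA)$ that satisfies, for some constants $a$ and $\gamma$,
\[
|F(x,\bA+f)-F(x',\bA)|\le a|x-x'|+\gamma|f|_* .
\]
Since $|f|_*\le\|\omega^{1/2}f\|$, a multiplier is Lipschitz along the Cameron--Martin space. It therefore has a weak gradient, which is given almost everywhere by its directional derivatives \cite[Section~5.11]{Bo98}. Since also $|f|_*\le\|f\|$,
\[
\Gamma(F):=\lambda|\nabla_xF|^2+\|\nabla_{\bA}F\|^2\le\lambda a^2+\gamma^2 .
\]
By the product rule, a bounded multiplier preserves the form domain of $H$, and
\begin{equation}\label{eq:ims}
\ip{F\Psi}{(H-E)F\Psi}=\operatorname{Re}\ip{F^2\Psi}{(H-E)\Psi}+\tfrac12\ip\Psi{\Gamma(F)\Psi}.
\end{equation}
If the joint translates $F_y(x,\bA)=F(x-y,\bA(y+\cdot))$ are uniformly Lipschitz in $y$, they preserve the domain of $\Pt$, and $[\Pt,F_y]=i\nabla_yF_y$.

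By Lemma~\ref{lem:lip}, the bottom of the spectrum of $H$ on the subspace $|\Pt|\le1/j$ is within $1/j$ of $E$. For each $\lambda$ we can therefore fix unit vectors $\Psi_j$ with
\[
\|(H-E)\Psi_j\|\to0,\qquad\|\Pt\Psi_j\|\to0 .
\]
In this section $\langle\cdot\rangle$ and $\mathbb P$ denote expectation and probability in $\Psi_j$, and $o(1)$ refers to $j\to\infty$ at fixed $\lambda$. The next lemma is a version of the boost bound of \cite{Fu26b}.

\begin{lemma}\label{lem:boost}
Let $n$ be a unit vector. Let $X$ be a multiplier with $X(x+y,\bA(\cdot-y))=X(x,\bA)+n\cdot y$ for all $y$. Then for $P=|P|n$,
\[
\Delta E(P)\le|P|^2\limsup_{j\to\infty}\langle\Gamma(X)\rangle .
\]
In particular, the choice $X=n\cdot x$ gives $h\ge1$.
\end{lemma}

\begin{proof}
The vectors $\Psi^\pm=\ee^{\pm i|P|X}\Psi_j$ satisfy $\|(\Pt\mp P)\Psi^\pm\|=o(1)$. By \eqref{eq:lip}, $E(\pm P)\le\ip{\Psi^\pm}{H\Psi^\pm}+o(1)$. The mean of these two energies is the sum of the energies of $\cos(|P|X)\Psi_j$ and $\sin(|P|X)\Psi_j$. By \eqref{eq:ims} that sum is $E+\frac12|P|^2\langle\Gamma(X)\rangle+o(1)$.
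\end{proof}

\subsection{The criterion}
A \emph{detector} is a measurable function $d(\bA)\in[0,1]$ whose translates $d_y=d(\bA(y+\cdot))$ satisfy
\[
|d_y(\bA+f)-d_{y'}(\bA)|\le\gamma|f|_*+\gamma'|y-y'|\qquad\text{with }\gamma,\gamma'\le1 .
\]

\begin{proposition}\label{prop:criterion}
Let $d$ be a detector, let $1\le\rho\le\lambda$, and put
\[
\tau=160\log\lambda,\qquad\mu_1=1+\tau^2(\lambda\rho^{-2}+\gamma^2),\qquad\mu_2=\max\{1,\tau^2(\gamma^2+\gamma'^2)\}.
\]
Assume
\begin{align}
H-E&\ge\mu_1-\lambda^3\,\one\{d_y=1\text{ for some }y\text{ with }|y-x|\le\rho/16\},\tag{H1}\\
H-E+\tfrac12\Pt^2&\ge\mu_2-\lambda^3\,\one\{d_y=0\text{ or }|y-x|\le\rho/8\}\qquad\text{for every }y.\tag{H2}
\end{align}
If $\lambda$ exceeds an absolute constant, then $\Delta E(P)\le(16\rho^2\gamma^2+\lambda^{-7})|P|^2$ for all $P$.
\end{proposition}

Hypothesis (H1) says that the particle pays for leaving the set where the detector responds fully. Hypothesis (H2) says that a response far from the particle costs energy.

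\begin{proof}
Let $\hat d_y=\sup_{y'}(d_{y'}-|y-y'|/\rho)$. This is a detector with the same $\gamma$ and $\gamma'$, and it is also $\rho^{-1}$-Lipschitz in $y$.

\emph{Step 1: there is a strong response near the particle.} For $F=\exp(\tau(1-\hat d_x))$ we have $\Gamma(F)\le(\mu_1-1)F^2$. On the event in (H1), $\hat d_x\ge\frac{15}{16}$, so $F^2\le\ee^{\tau/8}$. Inserting (H1) into \eqref{eq:ims} gives $\langle F^2\rangle\le\lambda^3\ee^{\tau/8}+o(1)$. Hence
\begin{equation}\label{eq:step1}
\mathbb P(\hat d_x\le\tfrac78)\le\lambda^3\ee^{-\tau/8}+o(1).
\end{equation}

\emph{Step 2: isolated and remote responses are rare.} Put
\[
G_y=\min\Bigl\{\frac14,\ d_y,\ \max\Bigl(0,\ \frac34-\hat d_y,\ \frac{|x-y|-\lambda}{4\lambda}\Bigr)\Bigr\},\qquad
F_y=\exp\Bigl(\frac\tau4G_y-\frac{|x-y|}\lambda\Bigr).
\]
The Lipschitz constants of $\log F_y$ are at most $\tau/\lambda$ in $x$, $\tau\gamma/4$ in the field, and $\tau\gamma'/4+\tau/\lambda$ in $y$. So $\frac12\Gamma(F_y)+|\nabla_yF_y|^2\le\frac12\mu_2F_y^2$. Moreover,
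\[
\tfrac12\|\Pt F_y\Psi_j\|^2\le\|(\nabla_yF_y)\Psi_j\|^2+\|F_y\Pt\Psi_j\|^2 .
\]
Apply (H2) and \eqref{eq:ims} to $F_y\Psi_j$ and integrate over $y$. Since $\int F_y^2\,dy$ is a bounded function, the terms containing $(H-E)\Psi_j$ or $\Pt\Psi_j$ are $o(1)$. We obtain
\[
\frac12\int\langle F_y^2\rangle\,dy\le\lambda^3\int\bigl\langle F_y^2\,\one\{d_y=0\text{ or }|y-x|\le\rho/8\}\bigr\rangle\,dy+o(1).
\]
Suppose the event on the right occurs and $G_y>0$. Then $|y-x|\le\rho/8$ and $\hat d_y<\frac34$, which forces $\hat d_x<\frac78$. Also $F_y^2\le\ee^{\tau/8}\ee^{-2|x-y|/\lambda}$ always. Using \eqref{eq:step1}, we find
\begin{equation}\label{eq:step2}
\int\langle F_y^2\rangle\,dy\le C\lambda^6\bigl(1+\ee^{\tau/8}\,\mathbb P(\hat d_x\le\tfrac78)\bigr)+o(1)\le C\lambda^9+o(1).
\end{equation}

Let $\mathcal G$ be the set of $(x,\bA)$ such that
\begin{itemize}
\item[(a)] $\hat d_x>\frac12$;
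\item[(b)] every $y$ with $|y-x|\le6\lambda$ and $d_y\ge\frac14$ satisfies $\hat d_y>\frac12$ and $|y-x|<2\lambda$.
\end{itemize}
If (b) fails at $y$, then $G_y=\frac14$. As $G_y$ is $1$-Lipschitz in $y$, this implies $\int F_{y'}^2\,dy'\ge c\tau^{-3}\ee^{\tau/8}$. Since $\ee^{\tau/8}=\lambda^{20}$, the bounds \eqref{eq:step1} and \eqref{eq:step2} give
\begin{equation}\label{eq:bad}
\mathbb P(\mathcal G^c)\le\lambda^{-10}+o(1).
\end{equation}

\emph{Step 3: the estimator.} Fix a unit vector $n$. Put $Z_y=n\cdot y-4\rho(\frac12-d_y)_+$ and
\[
X=\max\Bigl\{n\cdot x-\lambda,\ \sup_y\Bigl[Z_y-32\lambda\bigl(\tfrac38-d_y\bigr)_+-2\bigl(|y-x|-2\lambda\bigr)_+\Bigr]\Bigr\}.
\]
The square bracket is at most $n\cdot x+2\lambda$. Thus $X$ is a multiplier, it has the covariance required in Lemma~\ref{lem:boost}, and $\Gamma(X)\le C\lambda^2$ everywhere.

The square bracket is at most $n\cdot x-2\lambda$ if $d_y\le\frac14$ or $|y-x|\ge6\lambda$. Hence $X^-\le X\le\max(X^+,n\cdot x-\lambda)$, where
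\[
X^-=\sup\{Z_y:\ d_y\ge\tfrac38,\ |y-x|\le2\lambda\},\qquad X^+=\sup\{Z_y:\ d_y\ge\tfrac14,\ |y-x|\le6\lambda\}.
\]
We claim that $X^-=X=X^+$ on $\mathcal G$. By (a), $X^-\ge n\cdot x-\rho/2>n\cdot x-\lambda$. Let $y$ be admissible for $X^+$. By (b), $|y-x|<2\lambda$, so $y$ is admissible for $X^-$ unless $d_y<\frac38$. In that case $Z_y\le n\cdot y-\rho/2$. By (b) there is then $y'$ with $d_{y'}>\frac12$ and $|y'-y|<\rho/2$. This point has $Z_{y'}=n\cdot y'\ge Z_y$, and by (b) again it is admissible for $X^-$. The claim follows.

The ball in (b) is compact. So if $(x,\bA)\in\mathcal G$, then $(x',\bA+f)\in\mathcal G$ for all small $|x-x'|$ and $|f|_*$. For such a pair of configurations, a point admissible for $X^-$ at one of them is admissible for $X^+$ at the other. Therefore
\[
|X(x',\bA+f)-X(x,\bA)|\le4\rho\gamma|f|_* ,
\]
and $\Gamma(X)\le16\rho^2\gamma^2$ almost everywhere on $\mathcal G$. Lemma~\ref{lem:boost} and \eqref{eq:bad} complete the proof.
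\end{proof}

\part*{Part I. Stable couplings}

In this part (S) holds with $\theta\ge\lambda^{-1/7}$, $\lambda$ is large, and $\ell=\lambda^{1/7}$. In particular $H\ge D^2+\Hf$.

\section{The self-energy}

\begin{lemma}\label{lem:self}
$E\le C\ell^5$.
\end{lemma}

\begin{proof}
By \eqref{eq:lip}, $E$ is at most the expectation of $H+|p|+\Hf$ in any state. We use a product state $\psi\otimes\Phi$. The function $\psi$ is supported in $|x|\le\ell$, with $|\psi|^2\le C\ell^{-3}$ and $\|\nabla\psi\|\le C/\ell$. The function $\Phi$ is even in $\bA$, so the linear part of $W$ has expectation zero.

Let $\vartheta$ be a smooth cutoff on the scale $\ell$, equal to $1$ on the support of $\psi$ and supported in $(-2\ell,2\ell)^3$. Define a linear operator $T$ by $T\bA=\ell^2\vartheta\cdot(A,\Xi)$. Since $\lambda\ell^{-3}=\ell^4$,
\begin{equation}\label{eq:self}
E\le C\ell^5+C\ip\Phi{(\Hf+\|T\bA\|^2)\Phi}.
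\end{equation}
Let $\mathsf e_k$ be the normalized plane waves on the cube $(-2\ell,2\ell)^3$. The trace norm of $\one_{\{\omega\le1\}}\vartheta$ is at most
\[
\sum_k\|\one_{\{\omega\le1\}}\vartheta\,\mathsf e_k\|\le C\sum_k\bigl(1+\ell(|k|-1)_+\bigr)^{-4}\le C\ell^3 .
\]
Hence $|T|=\sum_jt_j|f_j\rangle\langle f_j|$, with orthonormal $f_j\in\cV$ and $\sum_jt_j\le C\ell^5$. Also $\sum_jt_j^2\|\omega^{-1/2}f_j\|^2<\infty$, because $\|T\bA\|^2$ has finite vacuum expectation.

Let $T_N$ be the sum of the first $N$ terms of $|T|$, and take $\Phi$ proportional to $\exp(-\frac12\ip\bA{T_N\bA})$. Under $|\Phi|^2d\mu_0$ the field has covariance $\frac12(\omega+T_N)^{-1}$. Thus
\[
2\ip\Phi{\Hf\Phi}=\ip\Phi{\|T_N\bA\|^2\Phi}=\tfrac12\tr T_N(\omega+T_N)^{-1}T_N\le\tfrac12\tr T_N\le C\ell^5 .
\]
The rest of $\|T\bA\|^2$ has expectation at most $\frac12\sum_{j>N}t_j^2\|\omega^{-1/2}f_j\|^2$, which tends to $0$ as $N\to\infty$. Now use \eqref{eq:self}.
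\end{proof}

\section{A quiet spot far from the particle costs energy}

Fix $\sigma\in C_c^\infty((0,1))$ with $0\le\sigma\le1$ and $\sigma\not\equiv0$. Let $\zeta_z(y)=\exp(-(1+|y-z|^2)^{1/2})$, so that $|\nabla\zeta_z|\le\zeta_z$. The operator $L_z=\zeta_z\sigma(\omega)$ is a Hilbert--Schmidt contraction from $\cV$ to $L^2(\R^3;\R^3)$. The \emph{local level} of the field at $z$ is
\[
u_z=\bigl(\|L_z\bA\|^2+\|L_z\omega^2\bA\|^2\bigr)^{1/2}.
\]
It is a seminorm in $\bA$, and
\begin{equation}\label{eq:u}
|\nabla_zu_z|\le u_z,\qquad u_z(f)\le C|f|_*,\qquad\int u_z(f)^2\,dz\le C|f|_*^2 .
\end{equation}

\begin{lemma}\label{lem:local}
There are constants $\eta>0$ and $C_0\ge1$ such that, for $\lambda\ge\lambda_0$, $b\ge\lambda^{1/15}$ and all $z$,
\[
H-E+\tfrac12\Pt^2\ge2-C_0\,\one\{u_z>\eta\}-C_0\lambda\,\one\{|x-z|<2b\}.
\]
\end{lemma}

\begin{proof}
We drop the index $z$. By \eqref{eq:lip},
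\begin{equation}\label{eq:pos}
\mathfrak h:=H-E+\tfrac12\Pt^2+1\ \ge\ H-E+\tfrac14\Pt^2+1\ \ge\ 0 .
\end{equation}
We compute on the smooth vectors of $p^2+\Hf+\dG(1)$. They are a form core for $\mathfrak h$, and they are preserved by the unitary and by the smooth cutoffs used below.

In Steps 1 and 2, $\Phi$ is a unit vector supported in $\{u\le2\eta,\ |x-z|\ge b\}$, where $\eta\le1$. We write $\langle\cdot\rangle$ for expectations in $\Phi$. The constants in these two steps do not depend on $\eta$.

\emph{Step 1: a local Bogoliubov transformation.} The operator $Q=L^*L$ on $\cV$ is trace class and satisfies $0\le Q\le1$. It involves only frequencies in the support of $\sigma$, so $\omega^{1/2}Q\omega^{-1/2}$ is Hilbert--Schmidt. By Shale's theorem \cite{Sh62} there is a unitary $U$ on Fock space with
\[
U^*\bA U=(1+Q)\bA,\qquad U^*\Pi U=(1+Q)^{-1}\Pi .
\]
We compute its effect on $\Hf$, $\Pt$ and $K$. The identities for $\Hf$ and $\Pt$ hold up to ordering constants, which depend only on $\sigma$.

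For the field energy,
\[
U^*\Hf U-\Hf=-\tfrac12\ip\Pi{(1-(1+Q)^{-2})\Pi}+\ip{L\bA}{L\omega^2\bA}+\tfrac12\|\omega Q\bA\|^2 .
\]
We have $1-(1+Q)^{-2}\ge\frac34Q$, and the last two terms add up to at most $u^2$. Hence
\begin{equation}\label{eq:dH}
\langle U^*\Hf U\rangle\le\langle\Hf\rangle-\tfrac38\langle\|L\Pi\|^2\rangle+C .
\end{equation}

For the momentum, $[\partial_j,Q]=2L^*m_jL$, where $m_j=\partial_j\zeta/\zeta$ is bounded by $1$. Therefore $U^*\Pt U=\Pt+R$ with
\[
R_j=-\ip{(1+Q)^{-1}\Pi}{[\partial_j,Q]\bA}=-2\ip{(1+LL^*)^{-1}m_jL\bA}{L\Pi}.
\]
In the last expression we let $\Pi$ act first. It is a differential operator and does not enlarge the support of $\Phi$. So $\|R\Phi\|^2\le C\eta^2\langle\|L\Pi\|^2\rangle+C$, and
\begin{equation}\label{eq:dP}
\tfrac14\|\Pt U\Phi\|^2\le\tfrac12\|\Pt\Phi\|^2+C\eta^2\langle\|L\Pi\|^2\rangle+C .
\end{equation}

For the kinetic operator, $U^*KU$ is $K$ evaluated at $\bA+Q\bA$. The resulting changes of $A$ and $\Xi$ are convolutions of $\zeta L\bA$ with Schwartz functions, because $\chi$ and the $\hat\varphi_j$ are smooth near the support of $\sigma$. At $x$ these changes are at most $C_N|x-z|^{-N}u$, for every $N$. On the support of $\Phi$ they are thus at most $\lambda^{-3}$. By \eqref{eq:rel} and Lemma~\ref{lem:self},
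\begin{equation}\label{eq:dK}
\lambda\langle U^*KU-K\rangle\le C\lambda^{-2}\langle D^2+|\Xi(x)|^2+1\rangle\le C\lambda^{-2}\langle H+1\rangle\le\langle\mathfrak h\rangle+1 .
\end{equation}

\emph{Step 2: the uncertainty principle.} Apply the last inequality of \eqref{eq:pos} to $U\Phi$, and insert \eqref{eq:dH}--\eqref{eq:dK}. This gives
\[
2\langle\mathfrak h\rangle\ge\bigl(\tfrac38-C\eta^2\bigr)\langle\|L\Pi\|^2\rangle-C .
\]
The canonical commutation relations imply
\[
\tr Q\le2\langle\|L\bA\|^2\rangle^{1/2}\langle\|L\Pi\|^2\rangle^{1/2}\le4\eta\,\langle\|L\Pi\|^2\rangle^{1/2}.
\]
Since $\tr Q>0$, we can fix $\eta$ so small that $\langle\mathfrak h\rangle\ge3$ for all such $\Phi$.

\emph{Step 3: localization.} Let $\Theta\in[0,\frac\pi2]$ be a product of a smooth function of $u^2$ and a smooth function of $(x-z)/b$. We choose it equal to $\frac\pi2$ on $\{u\le\eta,\ |x-z|\ge2b\}$ and supported in $\{u\le2\eta,\ |x-z|\ge b\}$. Localize $\mathfrak h$ with $\sin\Theta$ and $\cos\Theta$, using Step~2 for the first piece and \eqref{eq:pos} for the second:
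\[
\mathfrak h\ge3\sin^2\Theta-\tfrac12\Gamma(\Theta)-\tfrac12|\nabla_z\Theta|^2 .
\]
By \eqref{eq:u}, $\Gamma(\Theta)+|\nabla_z\Theta|^2\le C\one\{u>\eta\}+C\lambda\one\{|x-z|<2b\}$. The lemma follows.
\end{proof}

\section{The particle stays in a quiet region; proof of Theorem~\ref{thm:stable}}

Write $\cB(y,r)$ for the ball with centre $y$ and radius $r$. For $\lambda^{1/15}\le b\le\ell$ define the \emph{active fraction} near $y$ by
\[
\phi_y=\frac1{|\cB(y,b)|}\int_{\cB(y,b)}\min\bigl\{1,(2u_z/\eta-1)_+\bigr\}\,dz .
\]
The integrand lies between $\one\{u_z>\eta\}$ and $\one\{u_z>\eta/2\}$. By \eqref{eq:u} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:phi}
|\phi_y(\bA+f)-\phi_{y'}(\bA)|\le Cb^{-3/2}|f|_*+Cb^{-1}|y-y'| .
\end{equation}

\begin{lemma}\label{lem:barrier}
For $\lambda\ge\lambda_0$ we have $H\ge c\,\lambda\theta\,b^{-2}\min_{|y-x|\le2b}\phi_y-1$.
\end{lemma}

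\begin{proof}
Let $\mathcal N(x)=\sup_w(1+|w-x|)^{-2}|B(w)|$. Fix a field configuration, a point $y$ and $\psi\in H^1_{\rm loc}(\R^3;\C^{2s+1})$. Put $\cB=\cB(y,2b)$, and assume that $\mathcal N\le\lambda$ at some point of $\cB$. In Steps 1--3 we prove
\begin{equation}\label{eq:neumann}
\phi_y\int_\cB|\psi|^2\le Cb^2\int_\cB|D\psi|^2 .
\end{equation}
We use $|\nabla|\psi||\le|D\psi|$. For balls $\cB'\subset\cB''$ of radii $r'$ and $r''$, Poincar\'e's inequality then gives
\begin{equation}\label{eq:poincare}
\int_{\cB''}|\psi|^2\le C\Bigl(\frac{r''}{r'}\Bigr)^3\Bigl(\int_{\cB'}|\psi|^2+r''^2\int_{\cB''}|D\psi|^2\Bigr).
\end{equation}

\emph{Step 1: near an active point the field is almost constant on a small ball.} Call $z\in\cB(y,b)$ active if $u_z>\eta/2$. For such $z$, and $N=102$, consider Peetre's maximal function \cite{Pe75}
\[
M=\sup_w\,(1+|w-z|)^{-N}|B(w)| .
\]
The fields $\sigma(\omega)\bA$ and $\sigma(\omega)\omega^2\bA$ are convolutions of $B$ with Schwartz functions. So $u_z\le CM$, and $M\ge c$.

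The assumption on $\mathcal N$ gives $|B(w)|\le\lambda^2(1+|w-z|)^2$. Hence the supremum is attained at a point $w_*$, with $|B(w_*)|\ge c$ and
\[
1+|w_*-z|\le r:=C\lambda^{1/50}.
\]
Maximality implies $|B(w)|\le(1+|w-w_*|)^N|B(w_*)|$ for all $w$. Since $B$ is band-limited, $\nabla B$ is a convolution of $B$ with a Schwartz function. Thus $|\nabla B|\le C|B(w_*)|$ on $\cB(w_*,1)$. Choose coordinates in which $B(w_*)$ points along the third axis. Then $B_3\ge c$ on $\cB_*=\cB(w_*,2r_0)$, for a constant $r_0\le\frac12$.

\emph{Step 2: this ball is an obstacle.} Let $\vartheta\in C_c^\infty(\cB_*)$ be nonnegative and equal to $1$ on $\cB(w_*,r_0)$. Testing $[D_1,D_2]\psi=ieB_3\psi$ against $\vartheta\psi$ gives
\[
\int_{\cB(w_*,r_0)}|\psi|^2\le C\int_{\cB_*}\bigl(|D\psi|^2+|\psi||D\psi|\bigr).
\]
With \eqref{eq:poincare} and Young's inequality, this yields $\int_{\cB_*}|\psi|^2\le C\int_{\cB_*}|D\psi|^2$. Since $\cB_*\subset\cB(z,r)$, a second use of \eqref{eq:poincare} gives
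\begin{equation}\label{eq:obstacle}
\int_{\cB(z,r)}|\psi|^2\le Cr^5\int_{\cB(z,r)}|D\psi|^2 .
\end{equation}
For large $\lambda$ we have $r^5\le b^2$ and $\cB(z,r)\subset\cB$.

\emph{Step 3: summation over active points.} Let $\bar\psi$ be the mean of $|\psi|$ on $\cB$. By \eqref{eq:obstacle}, for active $z$,
\[
r^3\bar\psi^2\le C\int_{\cB(z,r)}\bigl((|\psi|-\bar\psi)^2+b^2|D\psi|^2\bigr).
\]
Integrate over the active points, whose volume is at least $cb^3\phi_y$. Poincar\'e's inequality $\int_\cB(|\psi|-\bar\psi)^2\le Cb^2\int_\cB|D\psi|^2$ then gives $b^3\phi_y\bar\psi^2\le Cb^2\int_\cB|D\psi|^2$. The same inequality turns this into \eqref{eq:neumann}.

\emph{Step 4: conclusion.} If we insert $\one\{\mathcal N\le\lambda\}$ into the integral on the left of \eqref{eq:neumann}, the inequality holds for every $y$. Integration over $y$ gives
\[
D^2\ge c\,b^{-2}\,\one\{\mathcal N(x)\le\lambda\}\min_{|y-x|\le2b}\phi_y .
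\]
By \eqref{eq:rel}, $\Hf\ge c\lambda^2\one\{\mathcal N(x)>\lambda\}-1$. Now use $H\ge\frac12\lambda\theta D^2+\Hf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $\epsilon_0$ be a small constant, and put
\[
b=\epsilon_0\theta^{1/2}\ell,\qquad\rho=\tau\ell,\qquad d_y=\min\{1,(2-2C_0\phi_y)_+\}.
\]
For large $\lambda$ we have $\lambda^{1/15}\le b\le\ell$. By \eqref{eq:phi}, $d$ is a detector with $\gamma=Cb^{-3/2}$ and $\gamma'=C/b$. Hence $\mu_1\le2\ell^5$ and $\mu_2=1$.

Outside the event in (H1), $\phi_y>1/(2C_0)$ whenever $|y-x|\le2b$. There the right-hand side of Lemma~\ref{lem:barrier} is at least $c\,\epsilon_0^{-2}\ell^5-1$. By Lemma~\ref{lem:self}, this exceeds $E+2\ell^5$ if $\epsilon_0$ is small enough. On the event the right-hand side is at least $-1$, which exceeds $E+\mu_1-\lambda^3$. This proves (H1).

Averaging Lemma~\ref{lem:local} over $z\in\cB(y,b)$ gives
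\[
H-E+\tfrac12\Pt^2\ge2-C_0\phi_y-C_0\lambda\,\one\{|x-y|<3b\}.
\]
Since $d_y>0$ means $C_0\phi_y<1$, this proves (H2).

Proposition~\ref{prop:criterion} now applies, and $\rho^2\gamma^2\le C\theta^{-3/2}\ell^{-1}(\log\lambda)^2$.
\end{proof}

\part*{Part II. Unstable couplings}

In this part $W$ is linear, and $\beta$ and $\kappa$ are given by \eqref{eq:beta}.

\section{The magnetic trap; proof of Theorem~\ref{thm:unstable}}

\begin{lemma}\label{lem:landau}
\begin{enumerate}
\item[(i)] For every $\epsilon>0$ there is $C_\epsilon$ such that, for $\lambda\ge2$,
\[
\lambda K\ge D^2-\lambda\,\beta(\bB(x+\cdot))-\epsilon\Hf-C_\epsilon\lambda^{3/2}.
\]
\item[(ii)] Let $t\ge1$ and $q\in\cV$, and let $\Phi$ be a coherent state in which $\bB$ has mean $tq$. There is a normalized $\psi$ with $\|\nabla\psi\|\le Ct$ and
\[
\ip{\psi\otimes\Phi}{K\,\psi\otimes\Phi}\le-t\beta(q)+Ct^{3/4}.
\]
Here $C$ also depends on an upper bound for $\|q\|$.
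\item[(iii)] If $T$ is a trace class operator on $\cV$ with $0\le T\le\one_{\{\omega\le1\}}$, then $\frac12\ip\bB{T\bB}\le\Hf+\frac12\tr T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The commutation relations give $D^2\ge e\,n\cdot B(x)$ for every constant unit vector $n$. At a fixed field configuration, localize to balls of radius $\delta=\lambda^{-1/4}$. In each ball take $n$ along the field at the centre. With $\mathcal M(x)=\sup_{|y-x|\le1}|\nabla B(y)|$, this gives
\[
D^2\ge e|B(x)|-C\delta\mathcal M(x)-C\delta^{-2}.
\]
Multiply by $\lambda/2-1$ and add $\lambda W(\Xi(x))$. By \eqref{eq:rel},
\[
e|B(x)|+C\lambda\delta\mathcal M(x)\le\epsilon\Hf+C_\epsilon\lambda^2\delta^2 .
\]
Finally, $\lambda^2\delta^2=\lambda\delta^{-2}=\lambda^{3/2}$.

(ii) The expectation of $K$ in $\Phi$ is the operator $K$ in the classical mean field, plus a constant from the vacuum fluctuations of $A^2$. Let $B_0=t(\chi(\omega)q)(0)$. For $|y|\le1$, Taylor's formula shows that the mean of $A(y)$ is
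\[
\tfrac12B_0\times y+\nabla\Theta(y)+O(t|y|^2),
\]
where $\Theta$ is a quadratic polynomial with coefficients $O(t)$.

Let $\delta=t^{-3/8}$. The operator $(p-\frac e2B_0\times y)^2$ has lowest energy $e|B_0|$. By localization and magnetic translation invariance, there is a normalized $\psi_0$ supported in $\cB(0,\delta)$ in which this operator has expectation at most $e|B_0|+C\delta^{-2}$. Let $\psi$ be $\ee^{ie\Theta}\psi_0$ times a lowest eigenvector of $W((\ip{\varphi_j}q)_j)$. In the classical field,
\[
\|D\psi\|^2\le\bigl((e|B_0|+C\delta^{-2})^{1/2}+Ct\delta^2\bigr)^2\le e|B_0|+Ct^{3/4}.
\]
On the support of $\psi$, the matrix $W$ varies by at most $Ct\delta\le Ct^{3/4}$, and the mean of $A$ is $O(t)$. Both claims follow.

(iii) The operator $\mathsf J=\omega^{-1}\curl$ is symmetric and orthogonal on $\cV$, and $\bB=\mathsf J\omega\bA$. With $T'=\mathsf JT\mathsf J$,
\[
\tfrac12\ip\bB{T\bB}+\tfrac12\ip\Pi{T'\Pi}=\dG(\omega^{1/2}T'\omega^{1/2})+\tfrac12\tr\omega T'\le\Hf+\tfrac12\tr T .\qedhere
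\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
Put $t=\kappa\lambda$, so that $C_1\lambda^{4/5}\le t\le C\lambda$. We may assume $C_1\ge1$.

\emph{Step 1: the detector.} Let $\mathsf Q_y$ be the orthogonal projection in $\cV$ onto the span of the $\varphi_j(\cdot-y)$, and let $\xi_y=\|\mathsf Q_y\bB\|$. Then $\lambda\beta(\bB(y+\cdot))\le t\xi_y$. Define trace class operators $T_y\ge0$ and levels $V_y\ge0$ by
\[
V_y^2=\ip\bB{T_y\bB}=C_2\sum_{j=0}^2\int\ee^{-|z-y|}\,|\nabla^j\Xi(z)|^2\,dz .
\]
By Sobolev's inequality we can fix $C_2$ so that $V_y\ge\xi_y$. Since $|\nabla_yV_y|\le V_y/2$, the function
\[
d_y=\min\{1,(4V_y/t-1)_+\}
\]
is a detector with $\gamma=C/t$ and $\gamma'=1$.

Put $c_*=1/\|T_0\|\le1$ and $\epsilon=c_*/640$. Translations tend weakly to zero and $T_0$ is compact, so $\|\mathsf Q_xT_y^{1/2}\|\to0$ as $|x-y|\to\infty$. Hence there is a constant $\rho\ge1$ such that
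\begin{equation}\label{eq:orth}
(1-\epsilon)(\mathsf Q_x+c_*T_y)\le1\qquad\text{for }|x-y|>\rho/8 .
\end{equation}
With this $\rho$ we have $\mu_1+\mu_2\le C\lambda(\log\lambda)^2$, which is $o(t^2)$ as $\lambda\to\infty$.

\emph{Step 2: the energy.} Let $q$ be a maximizer in \eqref{eq:beta}. It has norm $1$ and lies in the span of the $\varphi_j$. So $\omega^{-1/2}q\in\cV$, and there is a coherent state $\Phi$ in which $\bB$ has mean $tq$ and $\Pi$ has mean zero. In this state $\Hf$ has mean $t^2/2$, while $\Pf$ has mean zero and variance at most $t^2$. By \eqref{eq:lip} and Lemma~\ref{lem:landau}(ii),
\[
E\le-\tfrac12t^2+C\lambda t^{3/4}+Ct\le-(\tfrac12-\epsilon)t^2 ,
\]
provided $C_1$ and $\lambda$ are large. Since $\lambda^{3/2}\le\lambda^{-1/10}t^2$, Lemma~\ref{lem:landau}(i) now gives
\begin{equation}\label{eq:trap}
H-E\ge(1-\epsilon)\Hf-t\xi_x+(\tfrac12-2\epsilon)t^2 .
\end{equation}
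The right-hand side commutes with $x$. We may therefore apply Lemma~\ref{lem:landau}(iii) with an operator $T$ that depends on $x$.

\emph{Step 3: the hypotheses.} The choice $T=\mathsf Q_x$ bounds the right-hand side of \eqref{eq:trap} from below by
\begin{equation}\label{eq:H1bound}
\tfrac12(1-\epsilon)\xi_x^2-t\xi_x+(\tfrac12-3\epsilon)t^2 .
\end{equation}
This is always at least $-t^2$. If $d_x<1$, then $\xi_x\le V_x<t/2$, and \eqref{eq:H1bound} is at least $t^2/16$. This proves (H1).

For $|x-y|>\rho/8$ we use instead the operator in \eqref{eq:orth}. It gives the lower bound
\[
\tfrac12(1-\epsilon)^2(\xi_x^2+c_*V_y^2)-t\xi_x+(\tfrac12-3\epsilon)t^2\ \ge\ \tfrac14c_*V_y^2-5\epsilon t^2 .
\]
If $d_y>0$, then $V_y>t/4$, and this is at least $c_*t^2/128$. In all other cases we have the lower bound $-t^2$. This proves (H2).

Proposition~\ref{prop:criterion} gives $\Delta E(P)\le(Ct^{-2}+\lambda^{-7})|P|^2\le Ct^{-2}|P|^2$.
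\end{proof}

\section{The mass shell; proof of Theorem~\ref{thm:shell}}

By rotation invariance we may take $P=|P|e_3$. For $0\le v<1$ let $\omega_v(k)=|k|-vk_3$. Constants in this section may depend on $v$. Write $B_j(0)=a(G_j)+a^*(G_j)$. Then
\[
\ip{G_i}{\omega_v^{-1}G_j}=\frac1{2(2\pi)^3}\int\chi(|k|)^2\,\frac{\delta_{ij}-k_ik_j/|k|^2}{1-vk_3/|k|}\,dk .
\]
This matrix is diagonal, and its first two diagonal entries equal $I(v)/\beta_0^2$. The third is no larger, because $\int_{-1}^1(3u^2-1)(1-v^2u^2)^{-1}du\ge0$.

\emph{Lower bound.} From $(a(G)+a^*(G))^2\le4a^*(G)a(G)+2\|G\|^2$ and translation invariance,
\[
\beta_0^2|B(x)|^2\le4I(v)\,\dG(\omega_v)+C .
\]
By \eqref{eq:rel}, $vp_3\le D^2+\epsilon\Hf+C_\epsilon$. Also $\Hf\le\dG(\omega_v)/(1-v)$. Lemma~\ref{lem:landau}(i) therefore gives, for every $\epsilon\in(0,1)$,
\[
H-v\Pt_3\ge(1-\epsilon)\,\dG(\omega_v)-\lambda\beta_0|B(x)|-C_\epsilon\lambda^{3/2}\ge-\frac{\lambda^2I(v)}{1-\epsilon}-C_\epsilon'\lambda^{3/2}.
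\]
Since $E(\cdot)$ is continuous, this holds in every fiber. Thus $\liminf\lambda^{-2}E(\lambda^2P)\ge v|P|-I(v)$.

\emph{Upper bound.} The derivative $I'$ maps $[0,1)$ onto $[0,\infty)$, so we can choose $v$ with $I'(v)=|P|$. Let $\Phi$ be the coherent state with one-photon amplitude $\lambda\beta_0G_1/\omega_v$. In this state
\[
\langle B_1(0)\rangle=\frac{2\lambda I(v)}{\beta_0},\qquad\langle\Pf\rangle=\lambda^2P,\qquad\langle\Hf\rangle=\lambda^2\bigl(I(v)+v|P|\bigr),
\]
and $\Pf$ has variance $O(\lambda^2)$. Apply Lemma~\ref{lem:landau}(ii) with $t=\lambda$. The resulting product state satisfies $\langle|\Pt-\lambda^2P|\rangle\le C\lambda$ and $\lambda\langle K\rangle\le-2\lambda^2I(v)+C\lambda^{7/4}$. By \eqref{eq:lip},
\[
E(\lambda^2P)\le\lambda^2\bigl(v|P|-I(v)\bigr)+C\lambda^{7/4}.
\]

This proves the limit. The expansion for small $P$ follows from $I(v)=\beta_0^2\nu(\frac13+\frac2{15}v^2+O(v^4))$. \qed

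\section{Discussion}\label{sec:discussion}

\subsection{The two regimes are different}
Theorems~\ref{thm:stable} and~\ref{thm:unstable} bound $\Delta E$ by a parabola for all $P$. Among such global bounds, Theorem~\ref{thm:shell} shows that the coefficient $\lambda^{-2}$ has the optimal order for $gs>1$. In case (S) we have $|\Pt|\le C(H+1)$, hence $E(P)\ge c|P|-1$, while $E(0)\le C\lambda^{5/7}$. No global parabola can then have a coefficient smaller than $c\lambda^{-5/7}$. So the change of behaviour at $gs=1$ is a property of the mass shell itself.

\subsection{Open problems}
The main question left here is the Pauli Hamiltonian, with $s=\frac12$, $g=2$ and equal form factors. Both of our mechanisms fail for it. A strong field gains no energy, since $K\ge0$. And $K$ does not control $D^2$, since fields of finite energy can carry zero modes \cite{LY86}. Corollary~\ref{cor:main} gives a necessary condition for renormalizability; we do not claim that it is sufficient. We have also not determined the true exponent of $h$ for $0<gs<1$, nor proved an upper bound on the curvature mass for $gs>1$.

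\end{document}
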